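\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\conc}{conc}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\W}{\mathcal W}
\newcommand{\U}{\mathcal U}
\newcommand{\I}{\mathcal I}
\newcommand{\TV}{\text{\rm Tot.Var.}}

\title[The quadratic estimate, one wave at a time]{The quadratic interaction estimate for scalar conservation laws, one wave at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the quadratic interaction estimate of Bianchini and Modena for wavefront tracking and Glimm approximations of a scalar conservation law with nonconvex flux. We obtain it by integrating a stronger estimate: the speed of a single wave has total variation in time at most $\frac12\|f''\|_{L^\infty}\TV(\bar u)$. The constant is optimal.

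The proof uses the max--min formula for the slope of a convex envelope and a potential defined through increasing chains of intervals. The same argument covers both schemes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study approximate solutions of
\begin{equation}\label{cauchy}
u_t+f(u)_x=0,\qquad u(0,\cdot)=\bar u\in BV(\R),
\end{equation}
where $f\in C^2(\R,\R)$ and $f''$ is bounded. As is customary for the Glimm scheme, we normalize $0<f'<1$. No convexity is assumed.

Both wavefront tracking \cite{Daf} and the Glimm scheme \cite{Gli} patch together solutions of Riemann problems. Following Liu \cite{Liu}, one can divide the jumps into \emph{waves} and trace each wave until it is cancelled. The \emph{quadratic interaction estimate} says that the total change of speed of the waves, weighted by their strength, is at most a constant times $\|f''\|_{L^\infty}\TV(\bar u)^2$. For instance, when two shocks $w,w'$ of the same sign and with speeds $\sigma(w),\sigma(w')$ merge, this change equals
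\[
2\,\frac{|\sigma(w)-\sigma(w')|\,|w|\,|w'|}{|w|+|w'|}.
\]

For convex fluxes the estimate follows from Glimm's functional. The general case is harder, since a small cancellation can break a large shock into parts which later merge again. An estimate of this kind underlies the work of Ancona and Marson \cite{AM} on the convergence rate of the Glimm scheme. Bianchini and Modena \cite{BM1} found a gap in that argument and proved the scalar estimate, with constant $3+2\log2$; they treated systems in \cite{BM2}. Their functional gives each pair of waves a weight determined by the common past of the pair. Modena \cite{Mod} later used weights determined by the future.

The closest work to ours is that of Baitenov and Modena \cite{BaM1,BaM2}, whose functional depends only on the present profile. They define the \emph{cost} of a jump as a supremum over all ways of assembling it by successive binary mergers, each merger contributing a height of $f$ above a convex envelope. They then subtract the costs of the jumps from $\frac14\|f''\|_{L^\infty}\TV(u)^2$. Their argument rests on a quadratic bound for the cost, on superadditivity and approximate subadditivity, and on a decomposition of the cost over the shock intervals of a Riemann problem. It already gives the constant $\frac12$ in the quadratic estimate.

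The idea of measuring a jump by the most expensive way of building it is thus due to \cite{BaM1}. The point of this paper is that the proof becomes much shorter when one follows a \emph{single wave}. One wave sees only one branch of a tree of mergers, that is, an increasing chain of intervals, and along a chain one can work with the speed itself.

\subsection{Main result}

Let $u_\e$ be an approximate solution. Let $t_0=0<t_1<\cdots$ be the time steps of the Glimm scheme, or the collision times of wavefront tracking. We write $\W(t_n)$ for the set of waves not cancelled up to time $t_n$, and $\sigma(t_n,s)$ for the speed given to the wave $s$ by the Riemann problem in which it lies at time $t_n$. These objects are those of \cite{BM1}; they are defined in Sections \ref{ss:waves} and \ref{s:glimm}.

\begin{mainthm}\label{thm:glimm}
In the Glimm scheme, with any sampling sequence, all but countably many waves $s$ satisfy
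\begin{equation}\label{single}
\sum_{n\ge1:\ s\in\W(t_n)}\big|\sigma(t_n,s)-\sigma(t_{n-1},s)\big|\le\frac12\|f''\|_{L^\infty}\TV(\bar u).
\end{equation}
Consequently
\begin{equation}\label{quadG}
\sum_{n\ge1}\int_{\W(t_n)}\big|\sigma(t_n,s)-\sigma(t_{n-1},s)\big|\,ds\le\frac12\|f''\|_{L^\infty}\TV(\bar u)^2.
\end{equation}
\end{mainthm}

\begin{mainthm}\label{thm:wft}
In wavefront tracking, every wave $s$ satisfies \eqref{single}. Consequently, with $|s|=\e$ the strength of a wave,
\begin{equation}\label{quadW}
\sum_{n\ge1}\sum_{s\in\W(t_n)}\big|\sigma(t_n,s)-\sigma(t_{n-1},s)\big|\,|s|\le\frac12\|f''\|_{L^\infty}\TV(\bar u)^2.
\end{equation}
\end{mainthm}

Estimates \eqref{quadG} and \eqref{quadW} are Theorems 1 and 2 of \cite{BM1}, with $\frac12$ in place of $3+2\log2$. We have not found the single-wave estimate \eqref{single} in the literature. Systems are not considered here.

\subsection{Sketch of the proof}

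A wave sits at a fixed level $v$ in the state variable. Its speed is a function $S(I)$ of the interval $I\ni v$ spanned by the jump that carries it. This interval changes in three ways:
\begin{enumerate}
\item at a \emph{splitting} it shrinks, and the speed stays the same;
\item at an \emph{interaction} it grows at one end;
\item at a \emph{cancellation} it loses a length $\delta$ at one end, and the total variation of the solution drops by $2\delta$.
\end{enumerate}
If the interval only grew, \eqref{single} would follow from the Lipschitz continuity of $S$. The obstacle is that splittings cost nothing, so the same levels can be lost and regained many times.

Let $\Phi(I)$ be the supremum of the variation of $S$ along increasing chains of intervals ending at $I$. By definition, the growth of $\Phi$ pays for interactions. Splittings do not change $\Phi$, since intersecting a chain with the smaller interval changes none of its speeds. For a cancellation, say at the left end, we stop the chain when it reaches the cancelled levels. Only a motion of the left endpoint can raise $S$, so along the rest of the chain $S$ rises by at most $\frac12\|f''\|_{L^\infty}\delta$ in total. This bounds the loss of $\Phi$ and the change of speed together, and a telescopic sum gives \eqref{single}.

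Thus no pairs of waves and no trees of mergers appear, and no additivity property has to be proved.

\subsection{Structure of the paper}

Section \ref{s:convex} proves the two facts about convex envelopes that we need. Section \ref{s:wft} defines the waves, reduces Theorem \ref{thm:wft} to three properties of $\Phi$, and proves these properties. Section \ref{s:glimm} checks that the Glimm scheme fits the same argument. Appendix \ref{s:example} shows that the constant $\frac12$ cannot be lowered. Apart from the construction of the two schemes, no earlier result is used.

\subsection{Notations}

\begin{itemize}
\item $K:=\|f''\|_{L^\infty}$, $|E|$ is the Lebesgue measure of $E\subseteq\R$, and $x^+:=\max\{x,0\}$.
\item $f_\e$ is the function which equals $f$ on $\e\Z$ and is affine on each cell $[k\e,(k+1)\e]$.
\item $F$ is the flux of the scheme and $\U$ is its set of states. Thus $(F,\U)=(f_\e,\e\Z)$ for wavefront tracking and $(F,\U)=(f,\R)$ for the Glimm scheme.
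\item A \emph{level} is a point of $\e(\Z+\frac12)$ in the first case, and a point of $\R$ in the second.
\item $\conv_IF$ is the largest convex function below $F$ on the interval $I$, and $\conc_IF:=-\conv_I(-F)$.
\end{itemize}

\section{Convex envelopes}\label{s:convex}

Here and in Section \ref{ss:potential}, $(F,\U)$ is either of the two pairs above and a level $v$ is fixed. The only assumptions used are $f\in C^2$ and $|f''|\le K$.

\subsection{Definitions and the max--min formula}

\begin{definition}\label{def:piece}
Let $\I_v$ be the family of intervals $[a,b]$ with $a,b\in\U$ and $a<v<b$. For $I\in\I_v$ put
\[
S(I):=(\conv_IF)'(v).
\]
Given $I\subseteq J$ in $\I_v$, we call $I$ a \emph{piece} of $J$ if $\conv_JF=F$ at both endpoints of $I$.
\end{definition}

The family $\I_v$ is closed under finite intersections. Set
\[
f[p,q]:=\int_0^1f'\big(p+\tau(q-p)\big)\,d\tau .
\]
This function is $\frac K2$-Lipschitz in each variable. For distinct $p,q\in\U$ it is the slope of the chord of $F$ between $p$ and $q$. The following formula is classical in isotonic regression, see \cite[Chapter 1]{RWD}.

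\begin{lemma}
For $I=[a,b]\in\I_v$ the derivative $S(I)$ exists, and
\begin{equation}\label{maxmin}
S(I)=\max_{p\in[a,v]\cap\U}\ \min_{q\in[v,b]\cap\U}f[p,q].
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell$ be a supporting line of $\conv_IF$ at $v$, with slope $\lambda$. Then $h:=F-\ell\ge0$ on $I$.

The function $h$ has a zero $p_0\in[a,v]$. Otherwise $h>0$ on $[a,v']$ for some $v'\in(v,b)$, and for small $\eta>0$ the line $\ell(u)+\eta(v'-u)$ lies below $F$ on $I$ while exceeding $\conv_IF$ at $v$, which is impossible. In the same way $h$ has a zero $q_0\in[v,b]$. We may take $p_0,q_0\in\U$: if $F=f_\e$ and $h$ vanishes inside a cell, then it vanishes on the whole cell.

For all $p,q$ as in \eqref{maxmin} we now have
\[
f[p,q_0]\le\lambda\le f[p_0,q].
\]
When the two arguments differ, this follows from $h\ge0$ and $h(p_0)=h(q_0)=0$. When they coincide, they equal $v$, so $F=f$, $h(v)=0$ and $f[v,v]-\lambda=h'(v)=0$. Hence the right-hand side of \eqref{maxmin} equals $\lambda$. In particular the supporting line is unique.
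\end{proof}

\subsection{Dependence on the interval}

Facts of the following type are also the starting point of \cite[Section 2]{BM1}. Both are read off from \eqref{maxmin}.

\begin{proposition}
Let $I\subseteq J$ belong to $\I_v$. Then
\begin{equation}\label{onesided}
-\frac K2(\max J-\max I)\le S(J)-S(I)\le\frac K2(\min I-\min J).
\end{equation}
If moreover $I$ is a piece of $J$, then
\begin{equation}\label{restrict}
S(H\cap I)=S(H)\qquad\text{for every }H\in\I_v\text{ with }H\subseteq J.
\end{equation}
\end{proposition}

\begin{proof}
Extending the range of $q$ in \eqref{maxmin} by a length $\delta$ lowers each minimum by an amount in $[0,\frac K2\delta]$. Extending the range of $p$ by $\delta$ raises the maximum by an amount in $[0,\frac K2\delta]$, because $p\mapsto\min_qf[p,q]$ is $\frac K2$-Lipschitz. Performing the two extensions in turn gives \eqref{onesided}.

Let $I=[c,d]$ be a piece of $J$. The points $(c,F(c))$ and $(d,F(d))$ are on the graph of $\conv_JF$, so neither lies above a chord of $F$ with endpoints in $J$. Hence, for $p,q\in J\cap\U$,
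\[
f[p,q]\le f[c,q]\quad\text{if }p<c<q,\qquad\quad f[p,q]\ge f[p,d]\quad\text{if }p<d<q.
\]
In formula \eqref{maxmin} for $S(H)$ we may therefore discard all $p<c$ and all $q>d$. What remains is the formula for $S(H\cap I)$.
\end{proof}

\section{Wavefront tracking approximation}\label{s:wft}

The datum is replaced by an $\e\Z$-valued function with finitely many jumps and with total variation at most $\TV(\bar u)$. Each Riemann problem is solved with the flux $f_\e$, which produces finitely many wavefronts, and a new Riemann problem is solved whenever wavefronts meet \cite{Bre,Daf}. As in \cite{BM1}, we make the standard assumption that exactly two wavefronts meet at each of the finitely many collision times $t_1<t_2<\cdots$. The small perturbation of the trajectories that ensures this is harmless, since positions never enter the proof.

\subsection{Definition of waves}\label{ss:waves}

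The \emph{range} of a jump $(u^-,u^+)$ is the closed interval $I$ with endpoints $u^\pm$, and its \emph{sign} is that of $u^+-u^-$. Its \emph{envelope} is $\conv_IF$ if the jump is positive and $\conc_IF$ if it is negative. Jumps of size zero are allowed. The jumps of $u_\e(t_{n+1},\cdot)$ arise from those of $u_\e(t_n,\cdot)$ by two operations.
\begin{enumerate}
\item[(S)] \emph{Splitting.} Each jump is divided monotonically into consecutive smaller jumps, its \emph{parts}, at states where its envelope equals $F$.
\item[(M)] \emph{Merging.} Each new jump $(u^L,u^R)$ is formed by joining two consecutive parts $(u^L,u^M)$ and $(u^M,u^R)$. Every part is used exactly once.
\end{enumerate}
Indeed, the parts are the wavefronts of the Riemann solutions. The two colliding wavefronts are joined to each other, and every other wavefront is joined to a part of size zero.

\begin{definition}\label{def:waves}
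At time $0$ each jump carries one \emph{wave} for each level in the interior of its range. A wave keeps its level, and the sign of its initial jump, for all times. In (S) it goes to the part whose range contains its level. In (M) it passes to the new jump if its level lies between $u^L$ and $u^R$, and it is \emph{cancelled} otherwise.

The set $\W(t_n)$ consists of the waves not cancelled up to time $t_n$ included. For $s\in\W(t_n)$, the \emph{speed} $\sigma(t_n,s)$ is the derivative, at the level of $s$, of the envelope of the jump carrying $s$ at time $t_n$.
\end{definition}

This is the enumeration of waves of \cite{BM1}, except that we record the midpoint of the cell of a wave instead of an endpoint. Each wave has strength $\e$. With $V_n:=\TV(u_\e(t_n,\cdot))$, the total strength of the waves is $V_0\le\TV(\bar u)$.

If the two parts in (M) have the same sign, all their waves survive. If they have opposite signs, exactly the waves at levels common to the two ranges are cancelled. By induction, every jump carries one wave for each level inside its range, and these waves have the sign of the jump.

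Suppose that a wave survives (M), passing from a part with range $I$ to a jump with range $J$. Then $I$ and $J$ have a common endpoint, namely $u^L$ or $u^R$, and
\begin{equation}\label{loss}
2\,|I\setminus J|=|u^M-u^L|+|u^R-u^M|-|u^R-u^L|\le V_n-V_{n+1}.
\end{equation}
For the equality, both sides vanish if the parts have the same sign, and both are twice the length of the overlap of their ranges otherwise. For the inequality, the middle expression is nonnegative for each new jump, and its sum over all new jumps is $V_n-V_{n+1}$ because (S) preserves the total variation.

\subsection{The main theorem for wavefront tracking}\label{ss:main}

The next proposition is proved in Section \ref{ss:potential}, for both choices of $(F,\U)$.

\begin{proposition}\label{prop:phi}
For every level $v$ there is a function $\Phi:\I_v\to\R$ such that:
\begin{enumerate}[\rm(a)]
\item $0\le\Phi(I)\le\frac K2|I|$;
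\item $\Phi(I)=\Phi(J)$ if $I$ is a piece of $J$;
\item if $I,J\in\I_v$ have a common endpoint, then
\[
|S(J)-S(I)|\le\Phi(J)-\Phi(I)+K\,|I\setminus J|.
\]
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:wft}]
Fix $N$ and a wave $s\in\W(t_N)$, with level $v$. We may assume that $s$ is positive. For a negative wave one applies Section \ref{s:convex} and Proposition \ref{prop:phi} to $-f$, which turns concave envelopes into convex ones and only changes the sign of the speeds.

Let $I_n\in\I_v$ be the range of the jump carrying $s$ at time $t_n$, so that $\sigma(t_n,s)=S(I_n)$. For $n<N$ let $I_n'$ be the range of the part to which $s$ goes in (S). This is a piece of $I_n$. Hence $S(I_n')=S(I_n)$ by \eqref{restrict}, and $\Phi(I_n')=\Phi(I_n)$ by (b). Applying (c) and \eqref{loss} to $I_n'$ and $I_{n+1}$, we get
\begin{equation}\label{step}
\big|\sigma(t_{n+1},s)-\sigma(t_n,s)\big|\le\Phi(I_{n+1})-\Phi(I_n)+\frac K2(V_n-V_{n+1}).
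\end{equation}
We sum over $n<N$ and use (a) together with $|I_N|\le V_N$:
\[
\sum_{n=1}^N\big|\sigma(t_n,s)-\sigma(t_{n-1},s)\big|\le\frac K2|I_N|+\frac K2(V_0-V_N)\le\frac K2V_0 .
\]
This proves \eqref{single}. Multiplying by $|s|$ and summing over all waves gives \eqref{quadW}.
\end{proof}

\subsection{The potential \texorpdfstring{$\Phi$}{Phi}}\label{ss:potential}

A \emph{chain ending at $I$} is a finite sequence $H_0\subseteq H_1\subseteq\dots\subseteq H_r=I$ in $\I_v$, with $r\ge0$. Its \emph{variation} is $\sum_{k=1}^r|d_k|$, where $d_k:=S(H_k)-S(H_{k-1})$. Define
\[
\Phi(I):=\sup\big\{\text{variation of a chain ending at }I\big\}.
\]
Appending $J$ to a chain ending at $I$ shows that
\begin{equation}\label{append}
\Phi(I)+|S(J)-S(I)|\le\Phi(J)\qquad\text{whenever }I\subseteq J.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:phi}]
(a) By \eqref{onesided}, $|d_k|\le\frac K2\big(|H_k|-|H_{k-1}|\big)$. Sum over $k$.

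\smallskip
(b) If $(H_k)$ is a chain ending at $J$, then $(H_k\cap I)$ is a chain ending at $I$, and it has the same variation by \eqref{restrict}. So $\Phi(J)\le\Phi(I)$. The opposite inequality follows from \eqref{append}.

\smallskip
(c) The two intervals are nested, and the case $I\subseteq J$ is \eqref{append}. In the other case we may assume
\[
I=[a,b],\qquad J=[c,b],\qquad a<c.
\]
Indeed, replacing $f(u)$ by $f(-u)$ and $v$ by $-v$ exchanges the two ends, changes the sign of $S$ and preserves $\Phi$.

Take a chain $H_0\subseteq\dots\subseteq H_r=I$. Let $H$ be its first interval with $\min H\le c$, and insert $H\cap J$ just before $H$. The result is still a chain, and its variation is not smaller. We may therefore assume that some $H_m$ satisfies $H_m\subseteq J$ and $\min H_m=c$.

For the part of the chain up to $H_m$, \eqref{append} gives
\[
\sum_{k\le m}|d_k|\le\Phi(H_m)\le\Phi(J)+S(J)-S(H_m).
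\]
For the remaining part, the upper bound in \eqref{onesided} gives $2d_k^+\le K(\min H_{k-1}-\min H_k)$. Since $|d_k|=2d_k^+-d_k$,
\[
\sum_{k>m}|d_k|\le K(c-a)+S(H_m)-S(I).
\]
Adding the two inequalities and taking the supremum over chains, we obtain
\[
\Phi(I)\le\Phi(J)+K(c-a)-\big(S(I)-S(J)\big).
\]
Finally $S(I)\ge S(J)$, by the lower bound in \eqref{onesided}. This is (c).
\end{proof}

\begin{remark}
By (a) and \eqref{step}, the quantity $\frac K2V_n-\Phi(I_n)$ is a nonnegative potential for the wave $s$, whose decrease bounds the change of speed of $s$. Multiplying by $|s|$ and summing over $\W(t_n)$ gives a decreasing functional with values in $[0,\frac K2V_n^2]$. Like the functional of \cite{BaM1}, it depends only on the profile $u_\e(t_n,\cdot)$.
\end{remark}

\section{Analysis of the Glimm scheme}\label{s:glimm}

Now $(F,\U)=(f,\R)$ and $t_n=n\e$, and a sequence $\vartheta_n\in[0,1]$ is given. Let $u_{n,m}$ be the value of $u_\e(t_n,\cdot)$ on $[m\e,(m+1)\e)$. We take $\bar u$ right continuous and $u_{0,m}=\bar u(m\e)$, so that $V_0\le\TV(\bar u)$.

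The jump at the node $m$ at time $t_n$ is $(u_{n,m-1},u_{n,m})$. The scheme defines $u_{n+1,m}$ as the value at $x/t=\vartheta_{n+1}$ of the right continuous solution of this Riemann problem. Explicitly, $u_{n+1,m}$ is the largest minimizer of $f(u)-\vartheta_{n+1}u$ on the range of the jump if the jump is positive, and the smallest maximizer if it is negative.

\begin{proof}[Proof of Theorem \ref{thm:glimm}]
By the description just given, the envelope of the jump at the node $m$ equals $f$ at $u_{n+1,m}$. This state divides the jump into a slow part and a fast part,
\[
(u_{n,m-1},u_{n+1,m})\qquad\text{and}\qquad(u_{n+1,m},u_{n,m}),
\]
with speeds $\le\vartheta_{n+1}$ and $>\vartheta_{n+1}$ respectively. The new jump $(u_{n+1,m-1},u_{n+1,m})$ is formed by joining the fast part from the node $m-1$ to the slow part from the node $m$. A time step of the scheme is thus an operation (S) followed by an operation (M).

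We define waves and speeds by Definition \ref{def:waves}, discarding the countably many waves whose level is one of the states $u_{n,m}$. The measure $ds$ is Lebesgue measure on the levels of each initial jump, and its total mass is $V_0$. Up to the discarded waves, this is the enumeration of waves of \cite{BM1}.

Inequality \eqref{loss} and the proof of \eqref{single} in Section \ref{ss:main} use nothing about the scheme except (S) and (M). Hence \eqref{single} holds for every remaining wave.

The waves which visit a given sequence of nodes at the times $t_0,\dots,t_n$ fill an interval of levels, up to the discarded ones, and $\sigma(t_n,\cdot)$ is monotone on it. There are countably many such sequences, so $\W(t_n)$ and $\sigma(t_n,\cdot)$ are measurable. Integrating \eqref{single} with respect to $s$ gives \eqref{quadG}.
\end{proof}

\appendix

\section{An example showing that the constant is optimal}\label{s:example}

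Let $K,L>0$ with $KL<1$. Choose $f$ with $0<f'<1$, $|f''|\le K$, and $f''=-K$ on $[0,L]$. Put $\e=L/N$, and let $\bar u$ increase from $0$ to $L$ through $N$ jumps of size $\e$. Place the jumps in generic position for wavefront tracking, and at distinct nodes for the Glimm scheme.

In both schemes a positive jump with range $[a,b]\subseteq[0,L]$ is a single shock with speed $f'\big(\frac{a+b}2\big)$. Each shock is therefore faster than its right neighbour, and in wavefront tracking they all merge. The same happens in the Glimm scheme if $(\vartheta_n)$ is equidistributed: the distance between neighbouring shocks never grows, and it drops by $\e$ whenever $\vartheta_n$ lies strictly between their speeds.

When the shock carrying a wave $s$ merges with a shock of strength $\beta$, the speed of $s$ changes by $\frac K2\beta$. These strengths add up to $L-\e$. Hence the left-hand side of \eqref{single} equals $\frac K2(L-\e)$ for every wave, and the left-hand sides of \eqref{quadG} and \eqref{quadW} equal $\frac K2L(L-\e)$. Since $\TV(\bar u)=L$ and $N$ is arbitrary, the constant $\frac12$ is optimal in all three estimates.

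\end{document}
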